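# Multiple Compactons in a Class of Generalized Fifth Order Korteweg-de Vries Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count travelling waves of compact support (compactons) for the generalized Korteweg-de Vries (KdV) equations with Lagrangian
$$
L=\int dx\Big[\tfrac12\varphi_x\varphi_t+\frac{\alpha\,\varphi_x^{p+2}}{(p+1)(p+2)}-\beta\varphi_x^m\varphi_{xx}^2+\frac\gamma2\varphi_x^n\varphi_{xx}^l\varphi_{xxx}^2\Big],\qquad u=\varphi_x .
$$
The known examples are powers of a cosine, and they require special exponents or a relation among the coefficients. We take positive coefficients, even $l$, and an open range of $p,m,n$. In this range we prove that nonnegative compactons of positive speed exist only if $n<4$. For $n<4$ and all small $\gamma$ there are at least a constant times $\gamma^{-1/2}$ of them at each positive speed. For $p=m=n$ and $l=0$ their widths are independent of the amplitude and fill an explicit interval as $\gamma\to0$. If also $p<(56+24\sqrt{10})/41$, the known $\cos^{4/p}$ compacton is the limit of infinitely many single-hump compactons of the same equation, all with the same speed.

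## I. Introduction

Rosenau and Hyman [1] showed that nonlinear dispersion can confine a solitary wave to a finite interval. Lagrangian equations of third order with this property were introduced in [2,3]. Their profiles are given by quadratures, and there is now a rigorous theory of their existence and stability [4,5].

Cooper, Hyman and Khare [6] proposed the fifth order Lagrangian above. It leads to $u_t=\partial_x\,\delta H/\delta u$ with
$$
H=\int dx\Big[-\frac{\alpha u^{p+2}}{(p+1)(p+2)}+\beta u^mu_x^2-\frac\gamma2u^nu_x^lu_{xx}^2\Big]. \tag{1.1}
$$
When $p=m=n+l$, multiplying a travelling wave by a constant changes only its speed, so the width is independent of the amplitude. Having no quadrature, these authors tried powers of a cosine. Their principal case is $p=m=n$, $l=0$, where scaling leaves the single parameter $\kappa=\alpha\gamma/\beta^2$. For $p=2$ and $0<\kappa<6/5$ they found a wide and a narrow cosine. For $p<4$ they also found
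$$
f_e=A\cos^{4/p}[d(x-ct)],\qquad d^2=\frac{\beta p^2}{2\gamma(8+12p-p^2)},\qquad A^p=\frac{c\,p^4}{16(4-p)(4+5p)\gamma d^4}, \tag{1.2}
$$
but only at the one value
$$
\kappa=\kappa_e=\frac{8(p+1)(p+2)(4+4p-p^2)}{(8+12p-p^2)^2}. \tag{1.3}
$$
Solutions of this type for related equations were given by Dey [7] and by Rosenau and Levy [8]. Their stability was discussed in [9].

One might expect such solutions to be accidents. For fifth order equations of Rosenau-Hyman type, Galaktionov [10] argued by counting dimensions that nonnegative compactons do not survive a change of parameters. The countable families he describes change sign. Moreover, with linear dispersion, a small fifth order term of the sign considered here gives the KdV soliton an oscillating tail [11]. We show that (1.1) behaves differently if the profile may meet the axis at a nonzero angle, as the $p=2$ cosines already do.

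Throughout, $\alpha,\beta,\gamma,c$ and $p,m,n$ are positive, $l=2j$ is a nonnegative even integer, and
$$
n-2<m<\frac{2n+2l+8}{l+2}. \tag{1.4}
$$
This includes $p=m=n$, $l=0$ for every $p$. Let $\mathcal N$ be the number of even compactons of speed $c$, as defined in Sec. II. We prove three results.

**(i)** *If $n\ge4$ there is no compacton of speed $c$. If $n<4$ and $\alpha,\beta,c$ are fixed, then*
$$
\liminf_{\gamma\to0}\sqrt\gamma\,\mathcal N>0 .
$$
*For $l\ge2$ this limit is infinite.*

**(ii)** *Let $p=m=n<4$ and $l=0$. Then*
$$
\liminf_{\kappa\to0}\sqrt\kappa\,\mathcal N\ge\frac2p\sqrt{\frac{2(p+1)}{p+2}} . \tag{1.5}
$$
*Let $D=(2\pi/p)\sqrt{(p+1)(p+2)\beta/\alpha}$ be the width of the third order compacton. Every number between $pD/(p+2)$ and $D$ is a limit of compacton widths as $\gamma\to0$. There is no compacton of speed $c$ unless*
$$
\kappa\le\frac{(p+2)(p+4)^2}{2p(p+1)(p+8)}, \tag{1.6}
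$$
*and this bound is sharp for $p=2$.*

**(iii)** *Let $p=m=n<p_c=(56+24\sqrt{10})/41\approx3.217$ and $l=0$. At $\kappa=\kappa_e$ there are infinitely many even single-hump compactons of speed $c$, which converge to (1.2). For nearby coefficients,*
$$
\liminf_{\kappa\to\kappa_e}\frac{\mathcal N}{\log(1/|\kappa-\kappa_e|)}\ge\frac{\sqrt{64+112p-41p^2}}{\pi(p+8)} . \tag{1.7}
$$

Result (iii) applies to both examples of (1.2) in [6], namely $p=1$, $\kappa=336/361$ and $p=2$, $\kappa=48/49$. Our counts are lower bounds, and we make no claim about the stability of the new waves.

We borrow three ideas. Reducing a fourth order equation by taking the solution as independent variable is a standard device [12]. The proof of (i) adapts the method of averaging and adiabatic invariants [13]. The spiral behind (iii) is the mechanism that Joseph and Lundgren [14] found in radial elliptic problems. All the estimates we need are proved below.

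In Sec. II we define compactons, construct the solutions that leave an edge, and exclude $n\ge4$. In Sec. III we follow these solutions for small $\gamma$. In Sec. IV we prove the three results. An appendix treats the limiting equation with $\alpha=c=0$.

## II. Travelling Waves and Their Properties

### A. Equation for the profile

A wave $u=f(x-ct)$ solves the Euler-Lagrange equation of
$$
\mathcal L=\frac\gamma2f^nf'^lf''^2-\beta f^mf'^2+V(f),\qquad V=\frac{\alpha f^{p+2}}{(p+1)(p+2)}-\frac c2f^2 .
$$
From now on $x$ is the moving coordinate. With
$$
g=\gamma f^nf'^lf'',\qquad \Pi=g'-\mathcal L_{f'}=g'-\frac{\gamma l}2f^nf'^{\,l-1}f''^2+2\beta f^mf',
$$
the equation is
$$
\Pi'=-\mathcal L_f . \tag{2.1}
$$
This is the once integrated equation of [6] with zero integration constant. It has the first integral
$$
T=f'\Pi-\frac\gamma2f^nf'^lf''^2-\beta f^mf'^2+V,\qquad T'=f'(\Pi'+\mathcal L_f). \tag{2.2}
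$$

A *compacton* is a continuous function $f$, positive on a bounded open interval and zero elsewhere, with $f'$ locally absolutely continuous on that interval, such that:

1. The functions $g$, $\mathcal L_f$ and $\mathcal L_{f'}$, extended by zero, are integrable, and (2.1) holds in distributions on the whole line.
2. $T=0$ almost everywhere on the interval.

The first condition implies that $g$ and $\Pi$ are absolutely continuous and vanish at both edges. The second says that no momentum is created at an edge, since $-T$ is the momentum flux in the moving frame. The cosine solutions quoted above satisfy both conditions.

### B. Solutions near an edge

Where $f'>0$ we take $f$ as the independent variable and set $y=f'^{\,1/\nu}$, with $\nu=2/(l+3)$. Then $g=\gamma\nu f^ny_f\,f'^{(l+1)/2}$, and $T=0$ becomes
$$
\gamma\nu\,(f^ny_f)_f=-\beta f^my^{\nu-1}-V(f)\,y^{-\nu-1}. \tag{2.3}
$$
By (2.2), a positive solution of (2.3) gives a solution of (2.1).

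Let $n<4$. For a slope $k>0$ consider
$$
y(f)=k^{1/\nu}-\frac1{\gamma\nu}\int_0^f\frac{d\xi}{\xi^{n}}\int_0^\xi\big[\beta s^my^{\nu-1}+V(s)y^{-\nu-1}\big]ds . \tag{2.4}
$$
On continuous functions on $[0,f_0]$ that stay within $\frac12k^{1/\nu}$ of $k^{1/\nu}$, the integral term and its Lipschitz constant are $O(f_0^{m+2-n}+f_0^{4-n})$. For small $f_0$ the right side is therefore a contraction. We call its fixed point the *edge solution* with slope $k$. It depends continuously on $k,\alpha,\beta,c$, and any of the last three may vanish.

Put $\mu=\min(m+1,3)$, so that $2\mu>n$. From (2.4), $f''=O(f^{\mu-n})$. Hence $g$ and $f^nf''^2$ tend to zero at the edge, and so does $\Pi$ by $T=0$. Also $\mathcal L_{f'}$ is bounded, and
$$
\mathcal L_f=O(f^{2\mu-n-1}+f^{m-1}+f)
$$
is integrable. Thus every edge solution meets the conditions for a compacton at its left edge.

### C. Absence of compactons for $n\ge4$

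Consider any compacton near its left edge, where $V<0$. The condition $T=0$ gives $f'\Pi\ge-V>0$, so $f'>0$ there. The function
$$
G=g+\frac{2\beta}{m+1}f^{m+1}
$$
vanishes at the edge and satisfies $G'\ge\Pi\ge-V/f'$. It is therefore positive. Furthermore,
$$
\frac d{df}\Big[\frac{\gamma f'^{\,l+2}}{l+2}+\frac{2\beta f^{m+2-n}}{(m+1)(m+2-n)}\Big]=\frac G{f^n}.
$$
The bracket is positive and increasing. It follows that $f'$ is bounded near the edge and that $Gf^{-n}$ is integrable at $f=0$. But then $dG/df\ge-V/f'^2\ge Cf^2$ with $C>0$, so $G\ge Cf^3/3$. Integrability forces $n<4$.

This proves the first statement of (i). We assume $n<4$ from here on.

## III. Averaging Approach

### A. Fast and slow variables

Define
$$
\epsilon=\sqrt{\frac\gamma{2\beta}},\qquad \sigma=\frac{m+n}{l+4},\qquad b=m+1-\sigma,\qquad \rho=\frac\sigma b .
$$
Since $b=1+\frac12(m-n)+(1+j)\sigma$, condition (1.4) gives $0<(1+j)\rho<1$. We introduce
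$$
w=\frac{f^b}{b\epsilon},\qquad v=f^\sigma f',\qquad r=\epsilon f^{\sigma+(n-m)/2}|f'|^jf'',\qquad S=\frac{f^{\sigma-m}\Pi}{2\beta},
$$
and a new independent variable $\tau$ by
$$
dx=\epsilon f^{(n-m)/2}|f'|^j\,d\tau .
$$
Because $m-n>-2$, we may put $\tau=0$ at the edge. As a function of $W=\epsilon w$, the potential becomes
$$
U(W)=\frac{f^{2\sigma-m}V}{2\beta}=a_1W^{\theta_1}-a_2W^{\theta_2},\qquad \theta_2=\frac{2+2\sigma-m}b,\qquad\theta_1=\theta_2+\frac pb .
$$
Here $a_1,a_2>0$ do not depend on $\gamma$. The upper bound in (1.4) is the condition $\theta_2>0$.

With $z=r+i(v-S)$, the relation $T=0$ reads
$$
|z|^2=S^2+2U(\epsilon w). \tag{3.1}
$$
Writing a dot for $d/d\tau$, we obtain
$$
\begin{aligned}
\dot w&=|v|^jv,\\
\dot v&=r+\rho v\dot w/w,\\
\dot r&=S-v-(1+j)\rho r\dot w/w,\\
\dot S&=|v|^j\Big\{\frac\rho w\big[v(v-S)-(1+j)r^2\big]-\epsilon U'(\epsilon w)\Big\}.
\end{aligned} \tag{3.2}
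$$
The first two equations follow from the definitions. The third follows from $(g|f'|^{-j})'=|f'|^{-j}(\Pi-2\beta f^mf')$, and the fourth from differentiating (3.1). The system preserves (3.1) and is locally Lipschitz for $w>0$. We use it to continue the edge solutions.

This continuation still solves (2.1). For $l=0$ the change of variables is regular. For $l>0$ the points with $v=r=S=0$ are equilibria and cannot be reached. At any other zero of $v$, either $\dot v\ne0$ or $\ddot v=S\neq0$. The zeros of $v$ are thus isolated, and $x$ increases strictly with $\tau$. Across such a zero, $f'$, $g$ and $\Pi$ are continuous, while $\mathcal L_f\,dx/d\tau$ and $\mathcal L_{f'}\,dx/d\tau$ are bounded. Hence (2.1) holds in distributions there.

The system is invariant under $(\tau,v,S)\to(-\tau,-v,-S)$. Therefore **an edge solution that reaches a point with $v=S=0$ extends by reflection to an even compacton.**

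We shall also use an exact identity. From (3.2),
$$
\frac d{d\tau}(r\dot w)=|v|^j\big[(1+j)r^2-v(v-S)\big].
$$
Consequently $N=S+\rho r\dot w/w$ obeys
$$
\dot N=-\frac{\rho r\dot w^2}{w^2}-\epsilon|v|^jU'(\epsilon w). \tag{3.3}
$$

### B. The slow motion

For large $w$, the variable $z$ rotates at unit frequency, and $v=S+B\sin\phi$ with $B=|z|$ and $\phi=\arg z$. Let brackets denote the mean over $\phi$, and put
$$
\Psi(S,B)=\langle|v|^jv\rangle,\qquad\Phi(S,B)=\langle|v|^j\rangle .
$$
These functions are locally Lipschitz. For $B>0$ we have $\Phi>0$, and $\Psi$ has the sign of $S$. In the variable $X=\epsilon\tau$ the averaged equations are
$$
\frac{dW}{dX}=\Psi,\qquad\frac{dS}{dX}=-\Phi\,U'(W),\qquad B^2=S^2+2U(W). \tag{3.4}
$$
They conserve the action
$$
J(S,U)=\frac1\pi\int|v|^j\,(2U+2Sv-v^2)_+^{1/2}\,dv=B^2\langle|v|^j\cos^2\phi\rangle,
$$
because $J_S=\Psi$ and $J_U=\Phi$. In particular $B$ stays positive if it is positive initially.

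For $h>0$, start (3.4) at $(W,S)=(0,h)$. Let $U_h>0$ solve $J(0,U_h)=J(h,0)$. For every $U<U_h$, conservation of $J$ determines one value $S>0$, continuously in $U$. Thus $W$ is found by separation of variables. The solution $(W_h,S_h)$ is unique even if $U'$ is singular at zero.

The function $U(W)$ is negative at first and then increases to infinity. It equals $U_h$ at a single point $W^*$, where $U'>0$. The orbit therefore crosses $S=0$ transversally at
$$
X_*(h)=\int_0^{W^*}\frac{dW}{\Psi}<\infty ,
$$
and $X_*$ is continuous in $h$. We have $S_h>0$ before this time. By reflection, $S_h<0$ and $W_h>0$ on $(X_*,2X_*)$.

The number of compactons will be controlled by
$$
\Delta=\sup_hX_*(h)-\inf_hX_*(h).
$$
We show that $\Delta>0$.

Suppose first that $l\ge2$, and let $h\to0$. Then $J\to0$. At points with $U<0$ we have $S^2\ge-2U$ and $J\ge B^2S^j/4$. Hence $B\to0$ and $\Psi\to(-2U)^{(1+j)/2}$ there. Since $U$ has a simple positive zero and $j\ge1$, Fatou's lemma gives $X_*\to\infty$. Thus $\Delta=\infty$.

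For $l=0$ we have $\Psi=S=\sqrt{h^2-2U}$, so
$$
X_*=\frac{(W^*)^{1-\theta_1/2}}{\sqrt{2a_1}}\int_0^1\frac{d\xi}{\sqrt{1-\xi^{\theta_1}-\omega(1-\xi^{\theta_2})}},\qquad \omega=\frac{a_2}{a_1}(W^*)^{\theta_2-\theta_1}. \tag{3.5}
$$
As $h$ runs from $0$ to $\infty$, $\omega$ decreases from $1$ to $0$ and $W^*\to\infty$. If $\theta_1\ne2$, then $X_*$ tends to $0$ or $\infty$. If $\theta_1=2$, it is strictly decreasing. In both cases $\Delta>0$.

### C. Validity of the average

Averaging fails near the edge, where $w$ is small. There we substitute
$$
f=\epsilon^{1/b}\hat f,\qquad x=\epsilon^{(1+\sigma)/b}\hat x .
$$
This leaves $\tau,w,v,r,S$ unchanged and replaces $(\gamma,\alpha,c)$ by $(2\beta,\epsilon^{\theta_1}\alpha,\epsilon^{\theta_2}c)$. At a fixed slope of $\hat f$, Sec. II B and continuous dependence show that the edge solution converges as $\epsilon\to0$ to the one with $U=0$. The convergence is uniform on compact intervals of $\tau>0$.

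The appendix shows that this limiting solution is global, with
$$
S\to h,\qquad w/\tau\to\Psi(h,h)\qquad(\tau\to\infty). \tag{3.6}
$$
It also shows that $h$ is a constant times a positive power of the slope of $\hat f$, and that $z/h$ does not depend on $h$. We therefore label the edge solutions by $h$.

Fix a compact interval $I$ of positive $h$. All limits in the rest of this section are uniform on $I$. By a diagonal argument we can choose $\tau_\epsilon\to\infty$, with $\epsilon\tau_\epsilon\to0$, so slowly that the difference from the limiting solution at $\tau_\epsilon$ still tends to zero.

We claim that the solution exists for $\tau_\epsilon\le\tau\le\frac32X_*(h)/\epsilon$, and that uniformly on this range
$$
S(\tau)-S_h(\epsilon\tau)\to0,\qquad\frac{w(\tau)}\tau-\frac{W_h(\epsilon\tau)}{\epsilon\tau}\to0 . \tag{3.7}
$$

Choose $R$ so that $|S_h|\le R/2$ and $2/R\le W_h/X\le R/2$ for $0<X\le\frac32X_*(h)$. Let $[\tau_\epsilon,\tau^*]$ be the largest initial part of the range on which
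$$
|S|\le R,\qquad 1/R\le w/\tau\le R. \tag{3.8}
$$
On this interval $\epsilon w$ is bounded, so $v$ and $r$ are bounded by (3.1). Also $\epsilon U'(\epsilon w)=O(\tau^{-1})$ and $\epsilon^2U''(\epsilon w)=O(\tau^{-2})$. Hence (3.2) gives
$$
\dot z=iz+O(\tau^{-1}),\qquad\dot S=O(\tau^{-1}). \tag{3.9}
$$

Over any interval of length $2\pi$, the function $v$ thus differs by $O(\tau^{-1})$ from a sinusoid with mean $S$ and amplitude $|z|$. Replacing $|v|^jv$ by $\Psi(S,|z|)$ in the equation for $w$ costs $O(\tau^{-1})$ per period. Replacing $|v|^j$ by $\Phi(S,|z|)$ in (3.3) and dropping the first term costs $O(\tau^{-2})$ per period. Summing these errors and using $N-S=O(\tau^{-1})$, we find
$$
\begin{aligned}
S(\tau)&=h-\int_{\tau_\epsilon}^\tau\Phi\,\epsilon U'(\epsilon w)\,d\tau+o(1),\\
w(\tau)&=\Psi(h,h)\,\tau_\epsilon+\int_{\tau_\epsilon}^\tau\Psi\,d\tau+o(\tau).
\end{aligned} \tag{3.10}
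$$

By (3.8), $|U'(\epsilon w)|\le CX^{\theta_2-1}$, which is integrable at $X=0$. The first integral in (3.10), and $\epsilon$ times the second, are therefore equicontinuous functions of $X$. Take any sequence $\epsilon\to0$ along which $h$ and $\epsilon\tau^*$ converge. A subsequence of $(\epsilon w,S)$ converges uniformly. By dominated convergence its limit solves the integrated form of (3.4) with initial point $(0,h)$, so it is $(W_h,S_h)$.

This gives the first limit in (3.7) on $[\tau_\epsilon,\tau^*]$. The second follows by dividing the second line of (3.10) by $\tau$. The bounds (3.8) are consequently not attained at $\tau^*$ when $\epsilon$ is small. Thus $\tau^*$ is the end of the range, which proves the claim.

By (3.1) and (3.7), $|z|$ is bounded away from zero. At $\tau_\epsilon$ the quantity $z/h$ is independent of $h$ up to $o(1)$. We may therefore choose $\phi=\arg z$ there to be bounded and continuous in $h$. Then (3.9) gives
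$$
\dot\phi=1+O(\tau^{-1})>0,\qquad\epsilon\phi-\epsilon\tau\to0 . \tag{3.11}
$$

## IV. Compacton Solutions

### A. General exponents and small $\gamma$

Choose $h_1,h_2$ with $X_*(h_1)<X_*(h_2)$, and let $I$ be the interval between them. Fix $0<\eta<\frac14\min_IX_*$. Let $q$ be any integer such that
$$
X_*(h_1)+\eta\le\epsilon\pi q\le X_*(h_2)-\eta .
$$
There is a subinterval of $I$ on which $|X_*(h)-\epsilon\pi q|\le\eta$, and at whose two ends $X_*(h)=\epsilon\pi q\pm\eta$.

For $h$ in this subinterval and $\epsilon$ small, (3.11) gives a unique $\tau_q(h)$ at which $\phi=\pi q$. It is continuous in $h$, and $v=S$ at that point. By (3.7) and (3.11),
$$
S(\tau_q(h))=S_h(\epsilon\pi q)+o(1).
$$
At the two ends of the subinterval, $S_h(\epsilon\pi q)$ equals $S_h(X_*(h)\mp\eta)$. These values have opposite signs and are bounded away from zero, uniformly in $q$. Hence $v=S=0$ at $\tau_q(h)$ for some $h$, and reflection produces an even compacton.

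A compacton determines its edge slope and the position of its centre. It therefore determines $h$ and $q$, so different integers give different compactons. Letting $\eta\to0$ and optimizing over $h_1,h_2$, we obtain
$$
\liminf_{\gamma\to0}\sqrt\gamma\,\mathcal N\ge\frac{\sqrt{2\beta}}\pi\,\Delta . \tag{4.1}
$$
Since $\Delta>0$, with $\Delta=\infty$ for $l\ge2$, this completes the proof of (i).

### B. Case $p=m=n$, $l=0$: widths and range of $\kappa$

Here $dx=\epsilon\,d\tau$, and
$$
\theta_1=2,\qquad\theta_2=\frac4{p+2},\qquad 2a_1=\frac{\alpha(p+2)}{4\beta(p+1)} .
$$
The integral in (3.5) equals $\pi/(2-\theta_2)$ at $\omega=1$ and $\pi/2$ at $\omega=0$. Thus $2X_*$ decreases from $D$ to $pD/(p+2)$, and $\Delta=D/(p+2)$. Substitution in (4.1) gives (1.5).

The compacton with index $q$ has width $2\epsilon\tau_q=2\epsilon\pi q+o(1)$. This proves the statement about widths in (ii).

To obtain (1.6), take any compacton and put
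$$
I_2=\frac\gamma2\int f^pf''^2,\qquad I_1=\beta\int f^pf'^2,\qquad I_0=\frac{\alpha}{(p+1)(p+2)}\int f^{p+2},\qquad P=\frac12\int f^2 .
$$
By Sec. II C the slope is bounded at both edges, so the boundary terms below vanish. Multiplying (2.1) by $f$ and integrating, and separately integrating $T=0$, gives
$$
(p+2)(I_2-I_1+I_0)=2cP,\qquad cP=I_0+I_1-3I_2 .
$$
Eliminating $cP$, we find
$$
(p+4)I_1=(p+8)I_2+pI_0\ge2\sqrt{p(p+8)I_0I_2} .
$$
On the other hand, $I_1=-\frac{\beta}{p+1}\int f^{p+1}f''$, and the Cauchy-Schwarz inequality gives
$$
I_1^2\le\frac{2(p+2)}{(p+1)\kappa}\,I_0I_2 .
$$
These two inequalities imply (1.6).

For $p=2$ the bound is $6/5$. The wider cosine of [6] exists with positive speed for all $0<\kappa\le6/5$, so the bound is sharp. This proves (ii).

### C. Case $p=m=n$, $l=0$: infinitely many compactons

Fix $\beta,\gamma,c$ and write $\alpha=\alpha_e+\delta$, where $\alpha_e$ corresponds to $\kappa_e$. The solution (1.2) has zero slope at its edge. We show that edge solutions with small slope $k$ spiral around it.

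In (2.3) put $t=\log f$ and $y=f^{3(4-p)/8}Z(t)$. With dots now denoting $d/dt$,
$$
\ddot Z+\Gamma\dot Z+\Lambda Z=\frac3{2\gamma}\Big[\Big(\frac c2-\frac{\alpha e^{pt}}{(p+1)(p+2)}\Big)Z^{-5/3}-\beta e^{pt/2}Z^{-1/3}\Big], \tag{4.2}
$$
where
$$
\Gamma=\frac{p+8}4,\qquad\Lambda=\frac{3(4-p)(4+5p)}{64}.
$$
As $t\to-\infty$ the equation becomes autonomous, with equilibrium $Z_*=(3c/4\gamma\Lambda)^{3/8}$. At $\delta=0$ the compacton (1.2) corresponds to
$$
Z_0(t)=Z_*\big(1-A^{-p/2}e^{pt/2}\big)^{3/4},
$$
which tends to this equilibrium as $t\to-\infty$.

The linearization at $Z_*$ is $\ddot\zeta+\Gamma\dot\zeta+\frac83\Lambda\zeta=0$. Its exponents are $-\Gamma/2\pm i\Omega$, with
$$
\Omega^2=\frac{64+112p-41p^2}{64}.
$$
This is positive precisely for $p<p_c$.

*Approach to the equilibrium.* Let $Z_k$ be the edge solution of slope $k$, and put $t_k=4\log k/(4-p)$. Translation by $t_k$ turns it into the edge solution of slope $1$, with $\alpha,\beta$ replaced by $\alpha e^{pt_k},\beta e^{pt_k/2}$. By Sec. II B and continuous dependence, $Z_k(t_k+\cdot)$ converges locally in $C^1$ as $k\to0$, uniformly for small $\delta$. The limit $Z_\infty$ solves the autonomous equation.

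Along $Z_\infty$ the energy
$$
\frac12\dot Z^2+\frac12\Lambda Z^2+\frac{9c}{8\gamma}Z^{-2/3}
$$
has derivative $-\Gamma\dot Z^2$, and its sublevel sets in $Z>0$ are compact. Thus $Z_\infty$ is global and $(Z_\infty,\dot Z_\infty)\to(Z_*,0)$ as $t\to+\infty$. It never reaches this point, since $Z_\infty\to\infty$ as $t\to-\infty$.

*The spiral.* Fix $0<\eta<\min(\Gamma/2,\Omega)$. The difference $\zeta=Z_k-Z_0$ satisfies
$$
\ddot\zeta+\Gamma\dot\zeta+Q\zeta=O(|\delta|),
$$
where $Q$, obtained from a difference quotient of (4.2), is continuous in $t$ and $k$. We choose $t_0<\log A$ and $\eta_1>0$ such that $|Q-\frac83\Lambda|\le\eta\Omega$ whenever $t\le t_0$ and $|\zeta|\le\eta_1$.

The complex variable $\chi=\dot\zeta+(\Gamma/2+i\Omega)\zeta$ satisfies $|\zeta|\le|\chi|/\Omega$ and
$$
\dot\chi=\Big(-\frac\Gamma2+i\Omega\Big)\chi+\Big(\frac83\Lambda-Q\Big)\frac{\operatorname{Im}\chi}\Omega+O(|\delta|). \tag{4.3}
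$$
By the preceding step, we can fix $t_1$ so that $\chi(t_k+t_1)$ tends as $k\to0$ to a nonzero limit of modulus less than $\Omega\eta_1/2$.

Let $\chi_1$ solve (4.3) without the last term, with the same $Q$ and the same value at $t_k+t_1$. As long as $|\zeta|\le\eta_1$ and $t\le t_0$,
$$
\Big|\frac{\dot\chi_1}{\chi_1}+\frac\Gamma2-i\Omega\Big|\le\eta,\qquad|\chi-\chi_1|\le C|\delta| .
$$
The second bound holds because the unforced equation contracts at rate at least $\Gamma/2-\eta$. For small $k$ and $\delta$, these bounds keep $|\zeta|<\eta_1$ all the way to $t_0$.

Put $\lambda=t_0-t_k-t_1$, which tends to infinity as $k\to0$. At $t_0$ we obtain
$$
\Big|\log|\chi_1|+\frac\Gamma2\lambda\Big|\le\eta\lambda+C,\qquad|\arg\chi_1-\Omega\lambda|\le\eta\lambda+C, \tag{4.4}
$$
with the argument continuous in $k$.

*The crest.* The maximum of $f_e$ is nondegenerate. If $\chi(t_0)$ and $\delta$ are small, the solution therefore rises monotonically to a nearby first maximum. Let $\Theta(\chi(t_0),\delta)$ be the value of $f'''$ there. This function is smooth, and $\Theta(0,0)=0$. Each zero of $\Theta$ gives an even single-hump compacton by reflection.

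The gradient of $\Theta$ with respect to $\chi$ is nonzero at $(0,0)$. To see this, note that $T=0$ is a smooth three-dimensional surface along the orbit of $f_e$ in $(f,f',f'',f''')$ space. The flow gives a local diffeomorphism between its transverse sections $f=e^{t_0}$ and $f'=0$. On the first section $\chi$ is a coordinate. On the second, $T=0$ reads $\gamma f^pf''^2=2V(f)$ with $f''\ne0$, so $(f,f''')$ are coordinates. Hence, for some complex $\chi_0\neq0$,
$$
\Theta=\operatorname{Re}(\bar\chi_0\chi_1)+O(|\chi_1|^2+|\delta|).
$$

Whenever $\chi_1/\chi_0$ is real, $\Theta$ has its sign, provided that $|\chi_1|$ is small and exceeds a fixed multiple of $|\delta|$. By (4.4) these conditions hold for
$$
\lambda_0\le\lambda\le\frac{\log(1/|\delta|)-C}{\Gamma/2+\eta},
$$
with $\lambda_0$ fixed. Every half turn of $\chi_1$ in this range yields a zero of $\Theta$, and different slopes give different compactons.

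At $\delta=0$ the range is unbounded, so there are infinitely many compactons. For $\delta\ne0$ there are at least
$$
\frac{\Omega-\eta}{\pi(\Gamma/2+\eta)}\log\frac1{|\delta|}-C .
$$
Letting $\delta\to0$ and then $\eta\to0$ gives (1.7).

Finally, take $\delta=0$ and let $k\to0$ along the compactons just found. Since $\chi(t_0)\to0$ for arbitrarily negative $t_0$, their centred profiles converge to $f_e$ above every positive level. On each side, the part below $e^{t_0}$ has length
$$
\int_{-\infty}^{t_0}e^{pt/4}Z_k^{-2/3}\,dt .
$$
The function $Z_k$ is bounded below uniformly in $k$. This follows from (2.4) and the convergence to $Z_\infty$ for $t\le t_k+t_1$, and from $|\zeta|<\eta_1$ afterwards. The length is therefore $O(e^{pt_0/4})$. Both the profiles and the widths converge, which completes the proof of (iii).

## Appendix: The Edge Solution for $\alpha=c=0$

We prove (3.6) for the system (3.2) with $U=0$. The estimates are made for $\tau$ bounded away from zero.

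Now (3.1) reads $r^2=v(2S-v)$. Near the edge $v>0$, so $S>0$. If $S$ vanished later, then $v=r=0$ there, and the solution would have reached an equilibrium. Hence
$$
S>0,\qquad0\le v\le2S,\qquad|r|\le S,\qquad\dot w\ge0 .
$$
The last equation of (3.2) becomes
$$
\dot S=\frac{\rho\dot w}w\big[v-S-(1+j)(2S-v)\big].
$$
The bracket lies between $-(3+2j)S$ and $S$, so
$$
C^{-1}w^{-(3+2j)\rho}\le S\le Cw^\rho . \tag{A1}
$$
It follows that $\dot w\le Cw^{(1+j)\rho}$. Since $(1+j)\rho<1$, the solution is global.

Suppose that $w$ were bounded. By (A1), $S$ would stay between positive constants. Also $\int v^{1+j}d\tau$ would be finite and $\dot v$ bounded, so $v\to0$ and hence $r\to0$. But then $\dot r=S+o(1)$ would be bounded below by a positive constant, which is a contradiction. Thus $w\to\infty$, and (A1) gives
$$
S^{1+j}/w\to0 . \tag{A2}
$$

In particular $N/S\to1$. By (3.3), $|\dot N|\le CS^{2+j}\dot w/w^2$. For large $\tau$ this gives
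$$
\Big|\frac d{d\tau}N^{-1-j}\Big|\le\frac{C\dot w}{w^2},
$$
and therefore $N^{-1-j}=K+O(1/w)$ for some $K\ge0$. The value $K=0$ would contradict (A2). Hence $S$ has a finite positive limit $h$.

We now have $|z|=S\to h$ and $\dot z=iz+o(1)$. The mean of $\dot w=|v|^jv$ over successive intervals of length $2\pi$ therefore tends to $\Psi(h,h)$. This proves (3.6).

Lastly, for $U=0$ the system is invariant under
$$
(w,v,r,S)\to(a^{1+j}w,\,av,\,ar,\,aS),\qquad a>0 .
$$
This map comes from a rescaling of $f$ and $x$, so it takes edge solutions to edge solutions. It multiplies $h$ and $z$ by $a$, and the edge slope by $a^{1-(1+j)\rho}$. Thus $h$ is a constant times a positive power of the slope, and $z/h$ is independent of $h$, as used in Sec. III C.
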